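\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{Fact}{Fact}
\newtheorem{Observation}{Observation}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\upto}{\upharpoonright}

\title{Wadge-like Degrees of bqo-Valued Functions\\ via Change of Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kihara and Selivanov proved that, for a better quasiorder $Q$, the $\Del^0_{1+\xi}$-degrees of the $\Del^0_{1+\xi+\eta}$-measurable $Q$-valued functions are described by the $\eta$-th iterated $Q$-labeled forests, and that piecewise continuous reductions give the same structure. We give a short proof. To a function we assign the least Wadge degree from which it can be recovered by a $\Sig^0_{1+\xi}$-measurable map, and we show that this assignment is an isomorphism onto the Wadge degrees of the $\Del^0_{1+\eta}$-measurable functions. The argument treats all $\xi$ and $\eta$ at once and involves no forests. These enter only at the end, through the statement of the Kihara--Montalb\'an description of the ordinary Wadge degrees.
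\end{abstract}

\section{Introduction}\label{in}

Wadge \cite{wad83} compared subsets of the Baire space $\calN=\om^\om$ by continuous preimages. His theory has since been extended in two directions. One may enlarge the class of reductions, for instance to the $\Del^0_\alpha$-functions or the $\Del^0_\alpha$-piecewise continuous functions. The resulting reducibilities $\leq_\alpha$ and $\leq^W_\alpha$ on sets were studied by Motto Ros \cite{mr09}. One may also replace sets by functions from $\calN$ to a better quasiorder (bqo) $Q$, called {\em $Q$-partitions}. Van Engelen, Miller and Steel \cite{ems87} showed that the Borel $Q$-partitions again form a bqo under Wadge reducibility $\leq_W$. Continuing work of Selivanov \cite{s07}, Kihara and Montalb\'an \cite{km19} identified this bqo, level by level, with the quasiorders $\calT^\sqcup_\eta(Q)$ of iterated labeled forests.

Kihara and Selivanov \cite{ks22} brought the two directions together by proving that, for all countable $\xi$ and $\eta$,
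\[
(\calT^\sqcup_{\eta}(Q);\leq_h)\simeq(\Del^0_{1+\xi+\eta}(Q^\calN);\leq_{1+\xi})\simeq(\Del^0_{1+\xi+\eta}(Q^\calN);\leq^W_{1+\xi}).
\]
Their proof works inside the construction of \cite{km19}. It uses the complete function attached to each forest, conciliatory functions, and universal conciliatory functions of transfinite rank. It proceeds by induction on forests when $\xi$ is a power of $\om$, followed by an induction along the Cantor normal form of $\xi$.

In this paper we construct the isomorphism
\[
(\Del^0_{1+\xi+\eta}(Q^\calN);\leq_{1+\xi})\simeq(\Del^0_{1+\eta}(Q^\calN);\leq_W)
\]
directly. It sends $A$ to the $\leq_W$-least $A^\flat$ such that $A$ reduces to $A^\flat$ by a $\Sig^0_{1+\xi}$-measurable map. Three short lemmas show that $A^\flat$ exists, that it determines the degree of $A$, and that every Wadge degree arises. The tools are Borel determinacy, well-foundedness of $\leq_W$, Kuratowski's change of topology, and a universal $\Sig^0_{1+\xi}$ set. No result of \cite{ks22} is used. As in \cite{ks22}, the theorem of Kihara and Montalb\'an (the case $\xi=0$) is quoted rather than reproved. We need only its statement, and only to rename the right-hand side above as $\calT^\sqcup_\eta(Q)$.

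The method has two close antecedents. The operation $A\mapsto A^\flat$ is a topological form of the jump inversion operator of \cite{km19}, which is defined by minimising a Wadge degree over oracles for the Turing jump. For sets, there is the expansion theorem, which goes back to Louveau and Saint Raymond \cite{lsr88}. Its proof by Carroy, Medini and M\"uller \cite[Theorem 11.3]{cmm20}, who draw on unpublished work of Louveau, also combines a minimal class with Kuratowski's theorem. That proof uses dual classes and Hausdorff operations. Our contribution is a version of this idea that works for every bqo and yields the whole isomorphism, including the self-dual degrees and the bounds on Borel rank.

Section \ref{prel} collects the standard facts that we need, Section \ref{main} proves the theorem, and Section \ref{open} ends with a question.

\section{Preliminaries}\label{prel}

\subsection{Quasiorders and partitions}

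For quasiorders, $\simeq$ denotes isomorphism of the quotient posets. Let $[\om]^\om$ be the space of infinite subsets of $\om$, and put $Z^-=Z\setminus\{\min Z\}$. A quasiorder $Q$, taken with the discrete topology, is a {\em bqo} if for every Borel $F\colon[\om]^\om\to Q$ there is $Z$ with $F(Z)\leq_QF(Z^-)$; see \cite{si85}. We fix a bqo $Q$ throughout.

A Borel function from $\calN$ to $Q$ has countable range \cite{si85}. Accordingly, $\Del^0_\beta(Q^\calN)$ is the set of functions $\calN\to Q$ with countable range and $\Del^0_\beta$ fibres. All $Q$-valued functions below have countable range and Borel fibres, and their domain is $\calN$ unless stated otherwise.

We write $A\leq B$ if $A(x)\leq_QB(x)$ for all $x$, and $A\leq_WB$ if $A\leq B\circ f$ for some continuous $f\colon\calN\to\calN$. Concatenation of sequences is written as juxtaposition. The sum defined by $(\bigoplus_nC_n)(nx)=C_n(x)$ is the $\leq_W$-supremum of the $C_n$.

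\begin{Fact}[{\cite[Theorem 3.2]{ems87}}]\label{wf}
The Borel $Q$-partitions form a bqo under $\leq_W$. In particular, $\leq_W$ is well-founded on them.
\end{Fact}

\subsection{Descriptive set theory and Wadge-like reducibilities}

Fix $\xi<\om_1$ and put $\alpha=1+\xi$. We use three classes of maps $f\colon\calN\to\calN$:
\begin{itemize}
\item $f\in M_\alpha$ if $f$ is $\Sig^0_\alpha$-measurable, i.e., preimages of open sets are $\Sig^0_\alpha$;
\item $f\in D_\alpha$ if preimages of $\Del^0_\alpha$ sets (equivalently, of $\Sig^0_\alpha$ sets) lie in the same class;
\item $f\in D^W_\alpha$ if $f$ is continuous on each piece of a countable partition of $\calN$ into $\Del^0_\alpha$ sets.
\end{itemize}
Allowing $f\in D_\alpha$, respectively $f\in D_\alpha^W$, in the definition of $\leq_W$ gives the quasiorders $\leq_\alpha$ and $\leq^W_\alpha$. The following is immediate from the definitions and the usual computation of Borel ranks of preimages.

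\begin{Observation}\label{obs}
\begin{enumerate}
\item $D^W_\alpha$ contains the continuous maps, and $D^W_\alpha\subseteq D_\alpha$.
\item If $g$ is continuous, $u\in M_\alpha$ and $f\in D_\alpha$, then $g\circ u\circ f\in M_\alpha$.
\item If $C\in\Del^0_{1+\eta}(Q^\calN)$ and $u\in M_\alpha$, then $C\circ u\in\Del^0_{\alpha+\eta}(Q^\calN)$.
\end{enumerate}
\end{Observation}

\begin{Fact}[Kuratowski; see {\cite[22.18 and 22.20]{ke95}}, {\cite[Section 12]{cmm22}}]\label{kur}
For every countable $\mathcal{S}\subseteq\Sig^0_\alpha(\calN)$ there is a zero-dimensional Polish topology $\tau$ on $\calN$, refining the usual one, with $\mathcal{S}\subseteq\tau\subseteq\Sig^0_\alpha(\calN)$.
\end{Fact}

It is convenient to restate this without leaving $\calN$. Call a continuous $p\colon\calN\to\calN$ a {\em cover} if it has a right inverse $j\in M_\alpha$.

\begin{Lemma}\label{cover}
Given sets $S_n\in\Sig^0_{\alpha+\eta_n}$, $n\in\om$, there is a cover $p$ such that $p^{-1}(S_n)\in\Sig^0_{1+\eta_n}$ for all $n$. In particular, given $u,v\in M_\alpha$ and $A\in\Del^0_{\alpha+\eta}(Q^\calN)$, there is a cover $p$ such that $u\circ p$ and $v\circ p$ are continuous and $A\circ p\in\Del^0_{1+\eta}(Q^\calN)$.
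\end{Lemma}

\begin{proof}
If $\eta>0$, a $\Sig^0_{\alpha+\eta}$ set is a countable union of complements of sets from classes $\Sig^0_{\alpha+\zeta}$ with $\zeta<\eta$. Unfolding the $S_n$ in this way, we obtain a countable $\mathcal{S}\subseteq\Sig^0_\alpha$ such that $p^{-1}(S_n)\in\Sig^0_{1+\eta_n}$ whenever all members of $\mathcal{S}$ have open preimages under $p$. Take $\tau$ as in Fact \ref{kur}. There are a homeomorphism $j$ of $(\calN,\tau)$ onto a closed set $F\subseteq\calN$ and a continuous retraction $r\colon\calN\to F$ \cite[7.8 and 2.8]{ke95}. Then $p=j^{-1}\circ r$ is continuous into $(\calN,\tau)$, and $p\circ j$ is the identity. Moreover $j\in M_\alpha$, because $\tau\subseteq\Sig^0_\alpha$.

For the second assertion, apply the first to the fibres of $A$ and the preimages of basic open sets under $u$ and $v$.
\end{proof}

\subsection{Games and self-duality}

We need Wadge's lemma in the following form.

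\begin{Lemma}\label{game}
Let $X\subseteq\calN$, $A\colon X\to Q$ and $B\colon\calN\to Q$ be Borel. Then one of the following holds:
\begin{enumerate}
\item there is a continuous $e\colon\calN\to\calN$ with $A(x)\leq_QB(e(x))$ for all $x\in X$;
\item there is a continuous $f\colon\calN\to X$ with $A(f(y))\not\leq_QB(y)$ for all $y\in\calN$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Players I and II alternately choose the digits of $x$ and $y$, and I wins iff $x\in X$ and $A(x)\not\leq_QB(y)$. This game is Borel, hence determined by Martin's theorem \cite[20.5]{ke95}. A winning strategy for II gives $e$, and one for I gives $f$.
\end{proof}

Following \cite{lsr90}, call $C$ {\em self-dual} if some continuous $\theta\colon\calN\to\calN$ satisfies $C(\theta(x))\not\leq_QC(x)$ for all $x$. The next lemma comes from the Steel--Van Wesep theorem \cite{vw78}, which was extended to bqo's by Block \cite[Proposition 3.5.4]{bl14}; see also \cite[Section 2]{km19}. For completeness we include a proof, by the familiar method of infinite compositions.

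\begin{Lemma}\label{sum}
Every $C\in\Del^0_\beta(Q^\calN)$ is Wadge equivalent to a sum $\bigoplus_nC_n$ of non-self-dual functions $C_n\in\Del^0_\beta(Q^\calN)$.
\end{Lemma}

\begin{proof}
For a finite sequence $\sigma$, put $C_\sigma(x)=C(\sigma x)$. It suffices to show that each $z\in\calN$ has an initial segment $\sigma$ with $C_\sigma$ non-self-dual. Indeed, the minimal such $\sigma$ then give a partition of $\calN$ into basic clopen sets, and $C$ is equivalent to the sum of the corresponding $C_\sigma$ (repeated if necessary).

By Fact \ref{wf}, the decreasing sequence of Wadge degrees of the $C_{z\upto n}$ is constant from some $\sigma=z\upto n$ on. Write $z=\sigma x$ and $E=C_\sigma$. Then for each neighbourhood $V$ of $x$ there is a continuous $g_V\colon\calN\to V$ with $E\leq E\circ g_V$. Suppose that $\theta$ witnesses the self-duality of $E$. Then so does every $\theta\circ g_V$.

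Choose maps $h_k$ of the form $\theta\circ g_V$ recursively, so that $h_{k_0}\circ\dots\circ h_{k_i}$ has range of diameter at most $2^{-k_i}$ whenever $k_0<\dots<k_i$. Each step imposes finitely many conditions, and by continuity at $x$ they hold for all sufficiently small $V$. For $Z=\{k_0<k_1<\cdots\}$ let
\[
y(Z)=\lim_{i\to\infty}h_{k_0}\circ\dots\circ h_{k_i}(x).
\]
The convergence is uniform in $Z$, so $y$ is continuous. Since $y(Z)=h_{k_0}(y(Z^-))$, we have $E(y(Z))\not\leq_QE(y(Z^-))$ for all $Z$. This is impossible, as $Q$ is a bqo.
\end{proof}

\subsection{Forests and Wadge degrees}

We recall the forests only in order to state the theorem; see \cite[Section 3]{km19} for the formal treatment. For a quasiorder $P$, the set $\calT_{\om^\beta}(P)$ is generated by forming countable well-founded trees labeled by {\em singletons}. A singleton is either $s_\beta(q)$ with $q\in P$, or $s_\gamma(T)$ with $\gamma<\beta$ and $T$ a tree already generated. For $\eta=\om^{\beta_0}+\dots+\om^{\beta_n}$ in Cantor normal form, put $\calT_\eta=\calT_{\om^{\beta_0}}\circ\dots\circ\calT_{\om^{\beta_n}}$, and put $\calT_0(Q)=Q$. The set $\calT^\sqcup_\eta(Q)$ consists of the non-empty countable disjoint unions of members of $\calT_\eta(Q)$.

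The quasiorder $\leq_h$ extends $\leq_Q$ and identifies each $q\in Q$ with $s_\beta(q)$. One forest is below another if there is a monotone map between their nodes that does not decrease labels. Labels are compared recursively: $s_\beta(U)\leq_hs_\gamma(V)$ means $U\leq_hV$ if $\beta=\gamma$, means $s_\beta(U)\leq_hV$ if $\beta>\gamma$, and means $U\leq_hs_\gamma(V)$ if $\beta<\gamma$.

\begin{Theorem}[Kihara--Montalb\'an \cite{km19}]\label{km}
For every $\eta<\om_1$ and every bqo $Q$, we have $(\calT^\sqcup_\eta(Q);\leq_h)\simeq(\Del^0_{1+\eta}(Q^\calN);\leq_W)$.
\end{Theorem}

\section{Main result}\label{main}

Our goal is the following result, which is Theorem 2 in the arXiv version of \cite{ks22}.

\begin{Theorem}[Kihara--Selivanov]\label{mainth}
For all $\xi,\eta<\om_1$ and every bqo $Q$,
\[
(\calT^\sqcup_{\eta}(Q);\leq_h)\simeq(\Del^0_{1+\xi+\eta}(Q^\calN);\leq_{1+\xi})\simeq(\Del^0_{1+\xi+\eta}(Q^\calN);\leq^W_{1+\xi}).
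\]
\end{Theorem}

We deduce it from a statement that does not mention forests, and whose proof does not use Theorem \ref{km}. Recall that $\alpha=1+\xi$.

\begin{Theorem}\label{transfer}
There is a map $A\mapsto A^\flat$ on the Borel $Q$-partitions such that:
\begin{enumerate}
\item $A\leq^W_\alpha B\iff A\leq_\alpha B\iff A^\flat\leq_WB^\flat$;
\item for each $\eta<\om_1$, it sends $\Del^0_{\alpha+\eta}(Q^\calN)$ into $\Del^0_{1+\eta}(Q^\calN)$, and every member of $\Del^0_{1+\eta}(Q^\calN)$ is Wadge equivalent to $A^\flat$ for some $A\in\Del^0_{\alpha+\eta}(Q^\calN)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}
On the Borel $Q$-partitions, the reducibilities $\leq^W_{1+\xi}$ and $\leq_{1+\xi}$ coincide, and so does every reducibility between them. The isomorphism type of $(\Del^0_{1+\xi+\eta}(Q^\calN);\leq_{1+\xi})$ is independent of $\xi$.
\end{Corollary}

Write $A\preceq C$ if $A\leq C\circ u$ for some $u\in M_\alpha$. This relation need not be transitive, but Observation \ref{obs} (2) gives
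\begin{equation}\label{mixed}
A\leq_\alpha B\preceq C\leq_WE\quad\Longrightarrow\quad A\preceq E.
\end{equation}
Also, if $p$ is a cover with right inverse $j\in M_\alpha$, then $A=(A\circ p)\circ j$. Hence
\begin{equation}\label{pull}
A\preceq A\circ p\quad\text{for every cover }p.
\end{equation}

We first define $A^\flat$.

\begin{Lemma}\label{least}
For every $A$ there is $A^\flat$ such that, for all $E$,
\begin{equation}\label{adj}
A\preceq E\iff A^\flat\leq_WE.
\end{equation}
It can be chosen so that $A^\flat\in\Del^0_{1+\eta}(Q^\calN)$ whenever $A\in\Del^0_{\alpha+\eta}(Q^\calN)$.
\end{Lemma}

\begin{proof}
Let $\eta$ be least with $A\in\Del^0_{\alpha+\eta}(Q^\calN)$. Since $A\preceq A$, Fact \ref{wf} gives a $\leq_W$-minimal $C$ with $A\preceq C$. Suppose that also $A\preceq E$, and choose $u,v\in M_\alpha$ with $A\leq C\circ u$ and $A\leq E\circ v$. For the cover $p$ of Lemma \ref{cover}, the continuous maps $u\circ p$ and $v\circ p$ show that $A\circ p\leq_WC$ and $A\circ p\leq_WE$. By \eqref{pull} and minimality,
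\[
C\equiv_WA\circ p\leq_WE.
\]
Conversely, $C\leq_WE$ implies $A\preceq E$ by \eqref{mixed}. Thus any function Wadge equivalent to $C$ satisfies \eqref{adj}. Taking $E=C$ above, we find such a function $A\circ p$ in $\Del^0_{1+\eta}(Q^\calN)$.
\end{proof}

In particular, $A\preceq A^\flat$. The next lemma is the key step: it turns measurable reductions into continuous ones.

\begin{Lemma}\label{key}
If $C$ is non-self-dual and $C\leq_WB^\flat$, then $C\circ u\leq_WB$ for every $u\in M_\alpha$.
\end{Lemma}

\begin{proof}
Otherwise, Lemma \ref{game} gives a continuous $f$ such that
\[
C(u(f(y)))\not\leq_QB(y)\quad\text{for all }y.
\]
As $u\circ f\in M_\alpha$, there is a cover $p$ with $u\circ f\circ p$ continuous. By \eqref{pull} and \eqref{adj}, we have $C\leq_WB^\flat\leq_WB\circ p$. So $C\leq B\circ p\circ g$ for some continuous $g$. The map $\theta=u\circ f\circ p\circ g$ is continuous, and for all $x$,
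\[
C(\theta(x))\not\leq_QB(p(g(x)))\quad\text{while}\quad C(x)\leq_QB(p(g(x))).
\]
Hence $C(\theta(x))\not\leq_QC(x)$ for all $x$, and $C$ is self-dual, a contradiction.
\end{proof}

Surjectivity comes from a diagonal argument. The diagonal function is only partial, and non-self-duality lets us replace it by a total one. This step takes the place of the conciliatory functions of \cite{du01,km19}.

\begin{Lemma}\label{diag}
If $C$ is non-self-dual, then $C\leq_W(C\circ u)^\flat$ for some $u\in M_\alpha$.
\end{Lemma}

\begin{proof}
Take a $\Sig^0_\alpha$ set $U\subseteq\calN\times(\calN\times\om\times\om)$ whose sections $U_a$, $a\in\calN$, include all $\Sig^0_\alpha$ subsets of $\calN\times\om\times\om$ (cf.\ \cite[22.3]{ke95}). Put $S_{n,m}=\{x:(x,n,m)\in U_x\}$. Let $X$ be the Borel set of those $x$ which, for each $n$, belong to exactly one $S_{n,m}$. Define $d\colon X\to\calN$ by letting $d(x)(n)$ be this $m$. Then
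\begin{equation}\label{meet}
\text{for every }w\in M_\alpha\text{ there is }a\in X\text{ with }d(a)=w(a),
\end{equation}
namely any $a$ with $U_a=\{(x,n,m):w(x)(n)=m\}$.

By Lemma \ref{cover}, there is a cover $p$, with right inverse $j\in M_\alpha$, such that every $p^{-1}(S_{n,m})$ is open. So $d\circ p$ is continuous on $Y=p^{-1}(X)$. Apply Lemma \ref{game} to $C\circ d\circ p\colon Y\to Q$ and $C$. In the second alternative, the continuous map $d\circ p\circ f$ would make $C$ self-dual. Hence there is a continuous $e\colon\calN\to\calN$ with $C\circ d\circ p\leq C\circ e$ on $Y$. Put $u=e\circ j\in M_\alpha$. Since $j$ maps $X$ into $Y$ and $p\circ j$ is the identity, $C\circ d\leq C\circ u$ on $X$.

Let $E=(C\circ u)^\flat$, and choose $v\in M_\alpha$ with $C\circ u\leq E\circ v$. If $C\not\leq_WE$, Lemma \ref{game} gives a continuous $f$ with $C(f(y))\not\leq_QE(y)$ for all $y$. But \eqref{meet}, applied to $w=f\circ v$, gives $a\in X$ with
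\[
C(f(v(a)))=C(d(a))\leq_QC(u(a))\leq_QE(v(a)),
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
(1) By Observation \ref{obs} (1), $A\leq^W_\alpha B$ implies $A\leq_\alpha B$. If $A\leq_\alpha B$, then $A\preceq B^\flat$ by \eqref{mixed}, so $A^\flat\leq_WB^\flat$ by \eqref{adj}.

Now assume $A^\flat\leq_WB^\flat$. By Lemma \ref{sum}, $B^\flat\equiv_W\bigoplus_nC_n$ with each $C_n$ non-self-dual. By \eqref{adj}, $A\leq(\bigoplus_nC_n)\circ w$ for some $w\in M_\alpha$. Let $X_n=\{x:w(x)(0)=n\}$, and let $u(x)$ be $w(x)$ with its first digit removed. The $X_n$ form a $\Del^0_\alpha$ partition of $\calN$, we have $u\in M_\alpha$, and $A\leq C_n\circ u$ on $X_n$. Since $C_n\leq_WB^\flat$, Lemma \ref{key} gives continuous maps $f_n$ with $C_n\circ u\leq B\circ f_n$. The map equal to $f_n$ on each $X_n$ witnesses $A\leq^W_\alpha B$.

(2) The first assertion is part of Lemma \ref{least}. For the second, by Lemma \ref{sum} it suffices to consider $C=\bigoplus_nC_n$, where the $C_n\in\Del^0_{1+\eta}(Q^\calN)$ are non-self-dual. Choose $u_n\in M_\alpha$ for $C_n$ by Lemma \ref{diag}, and define $u\in M_\alpha$ by $u(nx)=n\,u_n(x)$. Put
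\[
A=C\circ u=\bigoplus_n(C_n\circ u_n).
\]
Then $A\in\Del^0_{\alpha+\eta}(Q^\calN)$ by Observation \ref{obs} (3), and $A^\flat\leq_WC$ by \eqref{adj}. As $C_n\circ u_n\leq_WA$, part (1) gives $C_n\leq_W(C_n\circ u_n)^\flat\leq_WA^\flat$ for every $n$. Hence $C\equiv_WA^\flat$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
By Theorem \ref{transfer}, the quasiorders $\leq_{1+\xi}$ and $\leq^W_{1+\xi}$ agree on $\Del^0_{1+\xi+\eta}(Q^\calN)$, and $A\mapsto A^\flat$ induces an isomorphism of their quotient poset with that of $(\Del^0_{1+\eta}(Q^\calN);\leq_W)$. The latter is isomorphic to the quotient poset of $(\calT^\sqcup_\eta(Q);\leq_h)$ by Theorem \ref{km}.
\end{proof}

\section{Open question}\label{open}

Kihara and Selivanov \cite{ks22} ask for versions of Theorems \ref{km} and \ref{mainth} beyond the Borel functions, under suitable set-theoretic hypotheses. Apart from the calculation of ranks, the proof of Theorem \ref{transfer} uses the assumption that partitions are Borel in three places: the well-foundedness of $\leq_W$, the determinacy of the game in Lemma \ref{game}, and the application of the bqo property to $E\circ y$ in Lemma \ref{sum}. So the passage from $\leq_W$ to $\leq_\alpha$ does not depend on having a description of the Wadge degrees, and it is that description which we have not addressed. Can Theorem \ref{km} itself be proved with covers in place of Turing jumps, and would such a proof give information about non-Borel partitions?

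\end{document}
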